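# Rings of fractions of prime quantum solvable algebras

Claude

*Autonomous unpublished manuscript*

We determine the rings of fractions of all prime factors of quantum solvable algebras in characteristic zero. Each such factor localizes to a matrix algebra over a simple algebra of differential operators on a quantum torus, and every such matrix algebra occurs. No purity, $q$-skew or nilpotence condition is assumed, and the parameters are arbitrary. It follows that a prime factor satisfies the quantum Gelfand–Kirillov conjecture, up to matrices, exactly when its ring of fractions contains no Weyl algebra.

## 1. INTRODUCTION

Let $k$ be a field of characteristic zero and $\Gamma$ a subgroup of $k^*$. Two elements *$\Gamma$-commute* if $ab=qba$ with $q\in\Gamma$. Noetherian means left and right Noetherian, and $\mathrm{Fract}$ denotes the Goldie ring of fractions.

**Definition 1.1.** A $k$-algebra $R$ is *$\Gamma$-solvable* if it has generators $x_1,\dots,x_n$ with
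$$x_jx_i-q_{ji}x_ix_j\in R_{j-1},\qquad q_{ji}\in\Gamma,\quad i<j, \tag{1.1}$$
where $R_{j-1}$ is the subalgebra generated by $x_1,\dots,x_{j-1}$. It is *polynomial* if the monomials $x^\alpha=x_1^{\alpha_1}\cdots x_n^{\alpha_n}$ form a basis.

These algebras are Noetherian [MR, 1.2.10], and the class is closed under factors and tensor products. Panov's $Q$-solvable algebras [P1] become polynomial $\Gamma$-solvable algebras after any change of scalars to a field. We number the generators in the opposite order.

**Definition 1.2.** A ring $\Lambda\supset A$ is a *localization* of $A$ if each element of $\Lambda$ can be written both as $c^{-1}a$ and as $a'c'^{-1}$, where $a,a',c,c'\in A$ and $c,c'$ are invertible in $\Lambda$.

This is two-sided Ore localization at regular elements. Finitely many elements have common denominators, and a localization of a localization is a localization.

**Definition 1.3.** A *$\Gamma$-torus* with $d$ generators is an algebra $T=\bigoplus_{\gamma\in G}T_\gamma$, graded by an abelian group, such that:

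i) each $T_\gamma$ is nonzero, and its nonzero elements are invertible;

ii) $uu'=\chi(\gamma,\gamma')u'u$ for $u\in T_\gamma$, $u'\in T_{\gamma'}$, where $\chi:G\times G\to\Gamma$ is a bicharacter;

iii) there are homogeneous $y_1,\dots,y_d$ such that every homogeneous element is a quotient of two homogeneous elements of $k\langle y_1,\dots,y_d\rangle$.

Then $G$ is finitely generated, $K=T_0$ is a finitely generated field extension of $k$, and $T$ is a twisted group algebra of $G$ over $K$. In particular $T$ is Noetherian. If $G$ is torsion-free, $T$ is an algebra of twisted Laurent polynomials over $K$.

**Definition 1.4.** A *standard algebra of type $(d,m)$* is an iterated differential polynomial ring $B=T[z_1;\partial_1]\cdots[z_m;\partial_m]$ over a $\Gamma$-torus with $d$ generators, in which
$$[z_i,T_\gamma]\subset T_\gamma,\qquad [z_i,z_j]\in K,\qquad [z_i,u_j]=\delta_{ij}u_j$$
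for some homogeneous units $u_1,\dots,u_m\in T$. We call $T$ and $B$ *nondegenerate* if $\chi$ is nondegenerate.

Our Main Theorem says that every prime $\Gamma$-solvable algebra has a localization $\mathrm{Mat}_r(B)$ with $B$ standard and nondegenerate. For $\Gamma\ne1$ all these algebras occur, so the list cannot be shortened.

Panov [P1] proved $\mathrm{Fract}(R)\cong\mathrm{Fract}(\mathrm{gr}\,R)$ for polynomial algebras that are pure, that is, have densely many specializations finite over their centers. His proof uses purity only to exclude the Weyl algebra. Jordan [Jo] gave an algorithm which, for any polynomial $R$, produces either a quantum torus localization or a Weyl algebra inside $\mathrm{Fract}(R)$. These results concern the zero ideal, and they do not describe $\mathrm{Fract}(R)$ when a Weyl algebra is present.

For prime factors, the quantum Gelfand–Kirillov conjecture was proved by Panov [P2] for pure algebras and by Cauchon [Ca] for locally nilpotent derivations. Both assume a torsion-free group of parameters and the $q$-skew relations $\sigma_j\delta_j=q_j\delta_j\sigma_j$. The extensions to roots of unity in [H], [LM], [LLR] keep these relations, which already fail for quantum $\mathfrak{sl}_2$ [P2, §1, Example 5]. The classical prototype of our theorem is McConnell's description of the prime factors of enveloping algebras of solvable Lie algebras [Mc].

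Section 2 reduces a prime factor of an arbitrary skew extension to matrices over a simpler ring. The induced bimodule used there comes from Goodearl and Letzter [GL], and Lemma 2.4 is modelled on the theory of semi-invariant polynomials [LLLM]. Section 3 treats skew extensions of standard algebras. It combines Panov's passage to eigenvectors of the adjoint action with a Taylor expansion familiar from enveloping algebras.

## 2. ON PRIME FACTORS OF SKEW EXTENSIONS

**Definition 2.1.** Let an abelian group $H$ act on an algebra by automorphisms. An *$H$-ideal* is an $H$-stable ideal, and *$H$-prime* and *$H$-simple* refer to such ideals. An *eigenvector* is a common eigenvector of $H$. The algebra is an *$H$-algebra* if it is spanned by eigenvectors whose weights take values in $\Gamma$. Actions on localizations are understood to extend the given ones.

In an $H$-prime ring a nonzero normal eigenvector is regular. A Noetherian $H$-prime ring is semiprime, and each of its nonzero $H$-ideals has zero annihilator and so contains a regular element. Its ring of fractions is therefore $H$-simple.

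**Lemma 2.2.** *Let $\Lambda$ be a Noetherian localization of $A$.*

1) *A left ideal $L$ of $\Lambda$ with $LA\subset L$ is an ideal. The same holds with the sides exchanged.*

2) *If $\Lambda$ is $H$-simple, every nonzero $H$-stable $A$-subbimodule $I\subset\Lambda$ contains a unit.*

3) *If $\Lambda$ is an $H$-simple $H$-algebra, every ideal of $\Lambda$ is generated by central elements.*

**Proof.** 1) For $c\in A$ invertible in $\Lambda$, the chain $L\subset Lc^{-1}\subset Lc^{-2}\subset\cdots$ stabilizes. Hence $Lc^{-1}=L$.

2) By 1), $\Lambda I=\Lambda$. Clear the left denominators in an expression for $1$.

3) This is well known (cf. [BG, II.3]). The support of an element is the set of weights of its components. Let $I$ be an ideal and $0\ne a\in I$. Among the nonzero elements of $I$ whose support lies in a translate of $\mathrm{supp}\,a$, choose $b$ with the fewest components, and let $b_\omega\neq0$ be one of them. Write $1=\sum r_ib_\omega r_i'$ with eigenvectors $r_i,r_i'$ whose weights have product $\omega^{-1}$, and put $c=\sum r_ibr_i'\in I$.

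For each eigenvector $r$, the element $[c,r]$ has fewer components than $b$, so it vanishes. Thus $c$ is central. Choose $\psi$ with $\psi\cdot\mathrm{supp}\,c\subset\mathrm{supp}\,a$. Then $a-a_\psi c$ has smaller support than $a$, and we conclude by induction. $\Box$

For the rest of this section, $S=A[x;\sigma,\delta]$ is an $H$-algebra in which $A$ is stable and $x$ is an eigenvector of weight $\lambda$. Here $xa=\sigma(a)x+\delta(a)$, and $\sigma$ is an automorphism commuting with $H$. Let $R=S/P$ be an $H$-prime factor. We assume that $R$ and $A/(P\cap A)$ are Noetherian, and put $F=\mathrm{Fract}(R)$.

For an $H$-prime ideal $\mathfrak n$ of $A$ with $A/\mathfrak n$ Noetherian, put
$$D=\mathrm{Fract}(A/\mathfrak n),\qquad M=M(\mathfrak n)=D\otimes_AS=\bigoplus_{i\ge0}Dx^i,\qquad v=1\otimes1 .$$
This is a $(D,S)$-bimodule with an action of $H$, and $va=av$ for $a\in A$. We write $M_{<e}$ for the set of elements of degree less than $e$ in $x$.

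**Lemma 2.3.** *Let $Y\neq0$ be an $H$-stable $(D,A)$-subbimodule of $M$.*

1) *If $Y$ contains an element of degree $i$, it contains a monic one.*

2) *The monic $f\in Y$ of least degree $e$ is an eigenvector, and $fa=\sigma^e(a)f$ for $a\in A$. If $YS\subset Y$, then $Y=\bigoplus_iDfx^i$ and $M=M_{<e}\oplus Y$ as $(D,A)$-bimodules.*

3) *Let $\mathfrak n'$ lie in the $\sigma$-orbit of $\mathfrak n$, and let $X=\{w\in M:w\mathfrak n'=0\}$. For each $w\in X$ there is a unique homomorphism of right $S$-modules $\hat w:M(\mathfrak n')\to M$ sending $1\otimes1$ to $w$. If $w$ is monic of degree $i$, then $\sigma^i\mathfrak n'=\mathfrak n$, and $\hat w(cx^j)$ has leading term $\sigma^i(c)x^{i+j}$.*

**Proof.** 1) The coefficients of $x^i$ in the elements of $Y$ of degree at most $i$ form an $H$-stable left ideal of $D$, closed under right multiplication by $A$. It equals $D$ by Lemma 2.2.

2) The elements $h(f)-\lambda(h)^ef$ and $fa-\sigma^e(a)f$ lie in $Y\cap M_{<e}=0$. The rest is division with remainder.

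3) If $X$ contains an element of degree $i$, then 1) gives $\sigma^i\mathfrak n'\subset\mathfrak n$. Equality holds because a surjective endomorphism of the Noetherian ring $A/\mathfrak n$ is injective. So the regular elements of $A/\mathfrak n'$ act bijectively on the quotients of the degree filtration of $X$, and hence on $X$. Thus $X$ is a right module over $D'=\mathrm{Fract}(A/\mathfrak n')$, and
$$\mathrm{Hom}_S(D'\otimes_AS,M)=\mathrm{Hom}_A(D',X)=X.$$
An element $c\in D'$ acts on the quotient of degree $i$ by right multiplication by $\sigma^i(c)$. This gives the leading term. $\Box$

In particular, $N=\{w\in M:w\mathfrak n=0\}$ is identified with the ring $\mathrm{End}_S(M)$. It contains $D$, and $H$ acts on it by automorphisms.

**Lemma 2.4.** *Suppose $N\ne D$. Let $s$ be the least positive degree in $N$, and let $g\in N$ be the monic element of degree $s$ with zero constant term. Then $g$ is an eigenvector, $\tau=\sigma^s$ preserves $\mathfrak n$, and $N=D[g;\tau,\delta']$ for a $\tau$-derivation $\delta'$. The left $N$-module $M$ is free with basis $v,vx,\dots,vx^{s-1}$.*

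**Proof.** The element $g$ is unique, hence an eigenvector. By Lemma 2.3, $\tau\mathfrak n=\mathfrak n$, and the endomorphism $g$ raises degrees by $s$ and acts on leading coefficients by $\tau$. Therefore
$$M=\bigoplus_{j\geq 0}g^jM_{<s} \tag{2.1}$$
as right $A$-modules. Taking the elements killed by $\mathfrak n$ gives $N=\bigoplus g^jD=\bigoplus Dg^j$. For $c\in D$ we have $gc-\tau(c)g\in N\cap M_{<s}=D$. Finally, the elements $g^jvx^i$ with $i<s$ are monic of degree $js+i$, so they form a $D$-basis of $M$. $\Box$

Put $V=M\otimes_SF=D\otimes_AF$. Let $W$ be the image and $M'$ the kernel of $M\to V$. The ring $N$ acts on $V$ and on $W$. Let $\bar N$ be its image in $\mathrm{End}(W)$, and put $\mathfrak t=\{t\in R:t\mathfrak n=0\}$.

**Proposition 2.5.** *One can choose $\mathfrak n\supset P\cap A$ so that $V\ne0$. For such a choice, $\mathfrak t\ne0$, $W\mathfrak t\subset\bar Nv$, and $\bar N$ is an $H$-prime ring containing $D$. Moreover, $W$ is a free left $\bar N$-module with basis $v,vx,\dots,vx^{s-1}$, where either*

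(a) *$\bar N=D$, $M'\neq0$, and $s$ is the least degree in $M'$; or*

(b) *$N\ne D$, and $s$ is as in Lemma 2.4.*

**Proof.** 1) Since $F$ is Artinian, the $(A,F)$-bimodule $F$ has a maximal proper $H$-stable subbimodule. Let $V_0$ be the quotient. Its left annihilator $\mathfrak n$ is $H$-prime and contains $P\cap A$.

The $A/\mathfrak n$-torsion of $V_0$ is an $H$-stable subbimodule. It is not all of $V_0$, for otherwise one regular element would kill the finitely generated $F$-module $V_0$. So it is zero. Regular elements of $A/\mathfrak n$ then act injectively on a module of finite length, hence bijectively. Thus $V_0$ is a left $D$-module, and $V$ maps onto it. In particular $V\neq0$, and $D\cap M'=0$ by Lemma 2.3.

2) For regular $c\in A/\mathfrak n$, the modules $vF\subset c^{-1}vF$ have the same length. Hence $V=vF$, and $\bar N=N/(N\cap M')$. By Lemma 2.3, $M\to W$ splits over $A$. So $\bar Nv$ is the set of all elements of $W$ killed by $\mathfrak n$, and $W\mathfrak t\subset\bar Nv$.

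The left annihilator of $\mathfrak nF$ in the semisimple ring $F$ is $F\mathfrak t$. Therefore, for $u\in R$,
$$\mathfrak tu=0\ \Longrightarrow\ u\in\mathfrak nF\ \Longrightarrow\ vu=0. \tag{2.2}$$
Taking $u=1$ gives $\mathfrak t\ne0$.

3) Regular elements of $R$ act injectively on $V$, so every nonzero $H$-stable $R$-submodule of $V$ is faithful. Suppose that $I_1I_2=0$ for nonzero $H$-ideals of $\bar N$. Clearing denominators, we find $0\ne\nu\in I_2$ with $\nu v=vu$, $u\in R$. Then $I_1W\mathfrak tu\subset I_1\nu v=0$. Since $I_1W$ is faithful, $\mathfrak tu=0$, and (2.2) gives $\nu=0$. This contradiction shows that $\bar N$ is $H$-prime.

4) Let $M'=0$. Choose a regular element $c=\sum t_jr_j$ of the $H$-ideal $\mathfrak tR$, with $t_j\in\mathfrak t$. If $N=D$, then $Mc\subset\sum Dvr_j$ has finite length over $D$. This is impossible, since $Mc\cong M$. So (b) holds.

5) Let $M'\ne0$, and let $f$ be its monic element of least degree $e\geq1$. If $N\cap M_{<e}=D$, then (a) holds. Otherwise Lemma 2.4 applies, with $s<e$. It suffices to prove that $s$ divides $e$. Indeed, then $\sigma^e\mathfrak n=\mathfrak n$, so $f\in N$ and $M'=(N\cap M')M$, which gives (b).

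Suppose that $e=js+l$ with $j\geq1$ and $0<l<s$. Let $p$ be the component of $g^{j+1}v$ in $M'$ for the decomposition $M=M_{<e}\oplus M'$. Then $p\in N\cap M'$ is monic of degree $(j+1)s$. Apply Lemma 2.3 with $\mathfrak n'=\sigma^{-e}\mathfrak n$. We have $f\in X$, and $\hat f$ maps $M(\mathfrak n')$ isomorphically onto $M'$. So $p=\hat f(p_1)$, where $p_1$ is monic of degree $s-l$ and $p_1\mathfrak n=0$.

For monic $w\in X$, the element $\hat w(p_1)\in N$ has degree $\deg w+s-l$. Hence all degrees in $X$ are congruent to $l$ modulo $s$. By (2.1), it follows that $X\cap M_{<s}=Df_0$ with $f_0$ monic of degree $l$, and that $f=\nu f_0$ with $\nu\in N$ of degree $js$. Consequently $p=\nu g_0$, where $g_0=\hat f_0(p_1)\in N$ is monic of degree $s$.

The $H$-stable bimodule $N\cap\sum_iDf_0x^i$ contains $g_0$ and no nonzero element of smaller degree. By Lemma 2.3, $g_0$ is an eigenvector and $g_0a=\tau(a)g_0$ for $a\in A$. Thus $N=D[g_0;\tau]$, and $g_0$ is normal. Both $\nu$ and $g_0$ have degree less than $e$, so they are nonzero in $\bar N$, while their product is zero there. This contradicts 3). $\Box$

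We now replace $D$ by a smaller ring, on which the group still acts diagonally. Put $H'=H$ in case (a). In case (b) put $H'=H\times\mathbf Z$, where the generator of $\mathbf Z$ acts on $A/\mathfrak n$ by $\tau$.

**Theorem 2.6.** *Let $\Lambda\subset D$ be a localization of $A/\mathfrak n$ which is an $H'$-simple $H'$-algebra.*

1) *In case (b), $\delta'(\Lambda)\subset\Lambda$. Let $C$ be $\Lambda$ in case (a), and the image of $\Lambda[g;\tau,\delta']$ in $\bar N$ in case (b). Then $C$ is $H$-prime and contains $\Lambda$.*

2) *Let $\Delta$ be a localization of $C$ which is an $H$-simple $H$-algebra. Then $\mathrm{Mat}_s(\Delta)$ is a localization of $R$. The action of $H$ extends to it, agrees with the given action on $\Delta$, and has the matrix units as eigenvectors.*

**Proof.** *Step 1.* Put $M_\Lambda=\bigoplus\Lambda x^i$. We show that it contains $f$ in case (a), and $g$ in case (b).

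In case (a), $\{b\in\Lambda:bf\in M_\Lambda\}$ is a nonzero $H$-stable left ideal. It is two-sided by Lemma 2.2 and the identity $fa=\sigma^s(a)f$. So it contains $1$.

In case (b), write $g=x^s+c_{s-1}x^{s-1}+\dots+c_1x$. Suppose that $c=c_i\notin\Lambda$, with $i$ maximal. The element $c$ is an eigenvector of $H$. Comparing the coefficients of $x^i$ in $ga=\tau(a)g+\delta'(a)$ gives
$$c\,\sigma^i(a)-\sigma^s(a)\,c\in\Lambda\qquad(a\in A). \tag{2.3}$$
By (2.3) and Lemma 2.2, the sets $L=\{b\in\Lambda:bc\in\Lambda\}$ and $L'=\{b\in\Lambda:cb\in\Lambda\}$ are $H$-ideals. They have the same central elements, so $L=L'$.

Let $J$ be the preimage of $L$ in $A$. By (2.3), $\sigma^i(a)\in J$ if and only if $\sigma^s(a)\in J$. Thus $\sigma^{s-i}J=J$, and since $L=\Lambda J$, we get $\tau^{s-i}L=L$. The finite intersection $\bigcap_j\tau^jL$ is an $H'$-ideal, and it is nonzero because $L$ contains a regular element. So $L=\Lambda$, a contradiction.

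It follows that $\delta'(A/\mathfrak n)\subset M_\Lambda\cap D=\Lambda$. The formula $\delta'(b^{-1})=-\tau(b)^{-1}\delta'(b)b^{-1}$ then gives $\delta'(\Lambda)\subset\Lambda$. In both cases $C$ is Noetherian, and $\bar N$ is a localization of $C$. If $I_1I_2=0$ for $H$-ideals of $C$, then the $H$-ideals $\bar NI_1$ and $I_2\bar N$ have zero product. So $C$ is $H$-prime, which proves 1).

*Step 2.* By Step 1, the image of $M_\Lambda$ in $W$ is $\bigoplus_{i<s}Cvx^i$. It is a faithful right $R$-module. Writing its elements as rows, we identify $R$ with a subalgebra of $\mathrm{Mat}_s(C)$. For $h\in H$ and $t\in R$ we have $h(t)_{ij}=\lambda(h)^{j-i}h(t_{ij})$, which gives the assertion about the action.

Now $v$ is the row $(1,0,\dots,0)$. Let $e_0,\dots,e_{s-1}$ be the standard columns, and put $\phi=e_{s-1}$ and $e_{-1}=0$. The matrices of elements of $A$ are lower triangular, and $x$ is a companion matrix:
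$$va=av,\qquad a\phi=\phi\,\sigma^{s-1}(a),\qquad xe_j=e_{j-1}-\phi\, c_j. \tag{2.4}$$
Here the $c_j$ are the coefficients of $f$ or $g$, except that $c_0=-g$ in case (b). By (2.4), the matrix $\Phi$ with columns $\phi,x\phi,\dots,x^{s-1}\phi$ is invertible over $\Lambda$.

Consider the subring
$$C_0=\{\nu\in C:\ \nu v\in vR,\ \phi\nu\in R\phi\}.$$
It contains $A/\mathfrak n$. In case (b) we have $gv\in\sum_i\Lambda vx^i$ and $\phi g=xe_0\in\sum_ix^i\phi\Lambda$. Hence there are $\varepsilon,\varepsilon'\in A/\mathfrak n$, invertible in $\Lambda$, with $\varepsilon gv\in vR$ and $\phi g\varepsilon'\in R\phi$. Then $g_1=\varepsilon g\varepsilon'$ lies in $C_0$, and $C=\sum\Lambda g_1^j=\sum g_1^j\Lambda$. So in both cases $C$ and $\Delta$ are localizations of $C_0$.

*Step 3.* The set $I=\{\nu\in C:\phi\nu v\in R\}$ is an $H$-stable $C_0$-bimodule. We show that $I\ne0$.

Let $Y$ be the right $C_0$-module of columns $\psi\in C^s$ with $\psi v\in R$. Since $W\mathfrak t\subset\bar Nv$, each element of $\mathfrak t$ has the form $\psi v$. So the columns of a regular element $c\in\mathfrak tR$ lie in $YC$. The matrix $c$ acts injectively on rows, hence is invertible over $\mathrm{Fract}(C)$. Choose a regular $\nu\in C$ with $c^{-1}\phi\nu\in C^s$. Then $\phi\nu\in YC$, so $\phi\nu\varepsilon\in Y$ for some $\varepsilon\in C_0$ invertible in $C$. Thus $0\neq\nu\varepsilon\in I$.

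*Step 4.* By Lemma 2.2, $I$ contains a unit $\nu$ of $\Delta$. Since $x^i\phi Ivx^j\subset R$, we have $\Phi\,\mathrm{Mat}_s(I)\subset R$. Given $\mu\in\mathrm{Mat}_s(\Delta)$, choose $\varepsilon,\varepsilon'\in C_0$, invertible in $\Delta$, such that $\varepsilon\mu$ and $\Phi^{-1}\mu\Phi\varepsilon'$ have entries in $C_0$. The invertible matrices $c=\Phi\nu\varepsilon$ and $c'=\Phi\varepsilon'\nu$ lie in $\Phi\,\mathrm{Mat}_s(I)$, and so do $c\mu$ and $\mu c'$. This proves 2). $\Box$

## 3. SKEW EXTENSIONS OF STANDARD ALGEBRAS

We shall use the following fact [G, Lemmas 1.3 and 1.4]. If $\Lambda$ is a localization of $A$ to which the automorphism $\sigma$ extends as an automorphism, then every $\sigma$-derivation $\delta$ extends too, and $\Lambda[x;\sigma,\delta]$ is a localization of $A[x;\sigma,\delta]$. For a unit $u$ we write $\theta_u(b)=u^{-1}bu$.

**Definition 3.1.** A standard algebra with an action of $H$ is *$H$-standard* if:

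i) $H$ fixes the $z_i$ and acts on each $T_\gamma$ by a character $\omega_\gamma:H\to\Gamma$;

ii) $\gamma=0$ is the only degree for which both $\omega_\gamma$ and $\chi(\gamma,\cdot)$ are trivial.

For trivial $H$ this is nondegeneracy.

**Lemma 3.2.** *Let $E=T_1[z_1;\partial_1]\cdots[z_m;\partial_m]$. Suppose that $T_1$ contains units $u_j$ with $[z_i,u_j]=\delta_{ij}u_j$, and is spanned by common eigenvectors of the $\theta_{u_j}$. Identify $E=\bigoplus T_1z^\alpha$ with the vector space $T_1\otimes k[z_1,\dots,z_m]$. Then the logarithm of the unipotent part of $\theta_{u_j}$ is $\partial/\partial z_j$. All common eigenvectors of the $\theta_{u_j}$ lie in $T_1$, and $I=(I\cap T_1)E$ for every ideal $I$.*

**Proof.** The operator $\theta_{u_j}$ is the tensor product of a diagonalizable operator and the shift $z_j\mapsto z_j+1$. This gives the first two assertions. An ideal is stable under $\theta_{u_j}$, hence under $\partial/\partial z_j$. So it contains the coefficients of the terms of top degree of each of its elements, and by induction all the coefficients. $\Box$

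In particular, *an $H$-standard algebra is $H$-simple*. Indeed, a nonzero $H$-ideal meets $T$ in a nonzero subspace stable under $H$ and under all $\theta_u$ with $u$ homogeneous. This subspace is graded by Definition 3.1, so it contains a unit.

**Lemma 3.3.** *Let $C$ be an $H$-prime $H$-algebra, generated by an $H$-stable Noetherian subalgebra $T_1$ and by elements $z$ with $[z,T_1]\subset T_1$. Suppose that $T_1$ is spanned by a multiplicatively closed set $U$ of pairwise $\Gamma$-commuting eigenvectors. Give a nonzero $u\in U$ the degree consisting of its weight and its commutation factors with the nonzero elements of $U$.*

*This defines a grading of $T_1$ whose nonzero homogeneous elements are normal and regular. Inverting them yields a graded algebra $T'$ satisfying i), ii) of Definition 1.3 and ii) of Definition 3.1.*

**Proof.** In characteristic zero, the minimal primes of $T_1$ are stable under derivations [MR, 14.2.3]. Let $J_1,\dots,J_l$ be their intersections over the $H$-orbits. The $J_iC=CJ_i$ are $H$-ideals, and some product of them is zero. So some $J_i$ is zero, and $T_1$ is $H$-prime.

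The nonzero elements of $U$ are normal eigenvectors. Hence they are regular and define automorphisms of $T_1$. The stated grading is the decomposition into common eigenspaces of these automorphisms and $H$. Two homogeneous elements commute up to a factor in $\Gamma$, which depends only on their degrees and is multiplicative in each. So they too are normal eigenvectors, and the properties of $T'$ follow. $\Box$

**Proposition 3.4.** *Let $B$ be an $(H\times\mathbf Z)$-standard algebra of type $(d,m)$, with torus generators $y_1,\dots,y_d$, on which the generator of $\mathbf Z$ acts by $\tau$. Let $E=B[y;\tau,\delta]$ be an $H$-algebra with $y$ an eigenvector. Let $C=E/P$ be an $H$-prime factor with $P\cap B=0$.*

*Then $C$ has an $H$-standard localization $B'$. After adding to $y$ an element of $B$ of the same weight, one of the following holds:*

(A) *$yu=\tau(u)y$ for $u\in T$, and $B'$ has type $(d+1,m)$, with torus generators $y_1,\dots,y_d$ and the image of $y$;*

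(B) *$B'$ has type $(d,m+1)$, with torus generators $y_1,\dots,y_d$.*

**Proof.** 1) In this proof $u$ denotes a homogeneous unit of $T$. Write $\tau(u)=\mu(u)u$, so that $\mu$ is a character of $G$. The $\theta_u$ commute with one another and with $H$. Since $\theta_u(z_i)\in z_i+K$, the operator $\theta_u-\chi(\gamma,\deg u)$ lowers the degree in $z$ on $\sum_\alpha T_\gamma z^\alpha$. Also $\theta_u(y)\in\mu(u)y+B$. Thus $\theta_u$ is locally finite on $B\oplus ky$, with eigenvalues in $\Gamma$.

Let $L_j$ be the logarithm of the unipotent part of $\theta_{u_j}$ on this space. We have $L_jy\in B$, $L_iL_jy=L_jL_iy$, and $L_j|_B=\partial/\partial z_j$. The polynomial Poincaré lemma gives $b\in B$ with $L_jb=L_jy$ for all $j$.

The common kernel $T\oplus k(y-b)$ of the $L_j$ is stable under $H$ and all $\theta_u$. Choose finitely many $u$, including the $u_j$, whose degrees generate $G$. Replace $y$ by the component of $y-b$ which has the original weight of $y$ and generalized eigenvalue $\mu(u)$ for each of these $\theta_u$. This changes $y$ by an element of $B$, and now $\theta_{u_j}(y)=\mu(u_j)y$.

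Let $T^y$ be the sum of those $T_\gamma$ which have the weight of $y$ and on which each $\theta_u$ acts by $\mu(u)$. We claim that
$$\theta_u(y)-\mu(u)y\in T^y,\qquad [z_i,y]\in T^y. \tag{3.1}$$
Both elements lie in $B$, the second because $\tau(z_i)=z_i$. Both are common eigenvectors of the $\theta_{u_j}$, so they lie in $T$. They have the same weight and generalized eigenvalues as $y$, which proves (3.1).

Note also that $\tau$ fixes $T^y$. Indeed, for a homogeneous unit $u\in T^y$ we have $\mu(u)u=\theta_u(u)=u$.

2) Suppose that $\theta_u(y)=\mu(u)y$ for all $u$. Then $T$ and $y$ generate $T[y;\tau]$, and by (3.1),
$$E=T[y;\tau][z_1;\partial_1]\cdots[z_m;\partial_m].$$
By Lemma 3.2, $C=T_1[z_1;\partial_1]\cdots[z_m;\partial_m]$, where $T_1$ is the image of $T[y;\tau]$. Apply Lemma 3.3, taking for $U$ the images of the elements $uy^l$. Clearing denominators in $T$ shows that $T'$ is a $\Gamma$-torus with generators $y_1,\dots,y_d,y$.

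The field $K$ has degree zero in the new grading. The elements of $T^y$ have the same weight and commutation factors as $y$. So by (3.1) the $\partial_i$ preserve the new grading, and $B'=T'[z_1;\partial_1]\cdots[z_m;\partial_m]$ satisfies (A).

3) In the remaining case $T^y\ne0$. Choose a homogeneous unit $u_0\in T^y$. Then $T^y=u_0K_1$, where $K_1\supset K$ is the algebra of $H$-invariant central elements of $T$. The element $z=u_0^{-1}y$ is $H$-invariant, and
$$[z,u]\in K_1u,\qquad [z,u_j]=0\quad(1\le j\le m),\qquad [z_i,z]\in Kz+K_1 .$$
So $E=T[z;\partial][z_1;\partial_1]\cdots[z_m;\partial_m]$ with $\partial\ne0$. Apply Lemma 3.3 to $T\subset C$. We obtain a torus $T'$ with generators $y_1,\dots,y_d$, whose field $K'=T'_0$ contains $K_1$. The derivations $\partial,\partial_i$ preserve its grading. Put $B'=T'[z;\partial][z_1;\partial_1]\cdots[z_m;\partial_m]$, a localization of $E$.

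Choose a homogeneous unit $u_{m+1}\in T$ with $[z,u_{m+1}]=cu_{m+1}$ and $0\neq c\in K_1$. Write $[z_i,u_{m+1}]=c_iu_{m+1}$, and put
$$z'_{m+1}=c^{-1}z,\qquad z_i'=z_i-c_iz'_{m+1}\quad(i\le m).$$
Then $[z'_i,u_j]=\delta_{ij}u_j$ for $1\le i,j\le m+1$. This change of variables is invertible and linear over $K'$. Passing to the graded ring of the filtration by total degree, we see that the ordered monomials in the $z_i'$ form a $T'$-basis of $B'$.

The space $K'+\sum K'z_i'$ is closed under commutators. Each $[z_i',z_j']$ commutes with $u_1,\dots,u_{m+1}$, so it lies in $K'$. Thus $B'$ is $H$-standard, and hence $H$-simple. The $H$-ideal $PB'$ is proper because $P\cap T=0$. So $P=0$, and (B) holds. $\Box$

## 4. MAIN THEOREM

**Main Theorem.**

1) *Every prime $\Gamma$-solvable algebra $R$ with $n$ generators has a localization $\mathrm{Mat}_r(B)$, where $B$ is a nondegenerate standard algebra of type $(d,m)$ with $d+m\le n$. In particular, $B$ is simple and*
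$$\mathrm{Fract}(R)\cong\mathrm{Mat}_r(\mathrm{Fract}\,B).$$

2) *If $R$ is polynomial, one can take $r=1$ and $d+m=n$. The torus is then a localization of the algebra of twisted polynomials in variables $y_j$, $j\in J$, where $J\subset\{1,\dots,n\}$, $|J|=d$, and $y_jy_i=q_{ji}y_iy_j$ for $i<j$.*

3) *Conversely, let $B$ be a nondegenerate standard algebra, and suppose that $\Gamma\ne1$ or $r=1$. Then $\mathrm{Mat}_r(B)$ is a localization of a prime $\Gamma$-solvable algebra.*

**Proof.** 1) We prove the following by induction on $n$, for all $H$ at once. *If $R$ is an $H$-prime $H$-algebra whose generators $x_i$ are eigenvectors satisfying (1.1), then $R$ has a localization $\mathrm{Mat}_r(B)$ which is an $H$-algebra. Here $B$ is $H$-standard, $d+m\le n$, and the matrix units are eigenvectors.* For $n=0$ we have $R=k$.

Let $n>0$. Let $A$ be the free algebra on $X_1,\dots,X_{n-1}$, where $X_i$ has the weight of $x_i$, and put $\sigma(X_i)=q_{ni}X_i$. Define a $\sigma$-derivation by taking for $\delta(X_i)$ a preimage of $x_nx_i-q_{ni}x_ix_n$ whose weight is the product of the weights of $x_n$ and $x_i$. Then $R$ is an $H$-prime factor of $S=A[x;\sigma,\delta]$, and the assumptions of Section 2 hold.

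Choose $\mathfrak n$ by Proposition 2.5. The algebra $A/\mathfrak n$ is a factor of $R_{n-1}$. It is an $H'$-prime $H'$-algebra whose generators are eigenvectors. By induction it has a localization $\Lambda=\mathrm{Mat}_r(B)$ of the stated kind for $H'$, and $\Lambda$ is $H'$-simple. In case (a), Theorem 2.6 with $\Delta=\Lambda$ completes the step.

In case (b), consider the element $y=\sum_ie_{i1}ge_{1i}$ of $\Lambda[g;\tau,\delta']$, where the $e_{ij}$ are the matrix units. It is an eigenvector of $H$ and commutes with all $e_{ij}$. Modulo $\Lambda$ it equals $wg$, where $w=\sum e_{i1}\tau(e_{1i})$ is an invertible diagonal matrix over $k$. For $b\in B$, the element $yb-\tau(b)y\in\Lambda$ commutes with the matrix units, so it lies in $B$. Therefore
$$\Lambda[g;\tau,\delta']=\mathrm{Mat}_r\big(B[y;\tau,\delta'']\big)$$
for a $\tau$-derivation $\delta''$ of $B$.

Thus the ring $C$ of Theorem 2.6 is $\mathrm{Mat}_r(C')$, where $C'$ is an $H$-prime factor of $B[y;\tau,\delta'']$ containing $B$. Proposition 3.4 gives an $H$-standard localization $B'$ of $C'$, and raises $d+m$ by one. Theorem 2.6 with $\Delta=\mathrm{Mat}_r(B')$ shows that $\mathrm{Mat}_{sr}(B')$ is the required localization of $R$.

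2) Here $R=R_{n-1}[x_n;\sigma,\delta]$ is a domain, with $\sigma(x_i)=q_{ni}x_i$. We again use induction for all $H$, with the added assertion that $y_j$ has the weight of $x_j$. Let $B$ be the localization of $R_{n-1}$ obtained for $H\times\mathbf Z$, where $\mathbf Z$ acts through $\sigma$. Apply Proposition 3.4 to $B[x_n;\sigma,\delta]$ and $P=0$.

In case (B) the torus generators do not change. In case (A) we adjoin $y_n\in x_n+B$, and $y_ny_i=\sigma(y_i)y_n=q_{ni}y_iy_n$. The powers of $y_n$ are independent over $B$, so the $y_j$ still generate an algebra of twisted polynomials.

3) Write $[z_i,y_l]=c_{il}y_l$ with $c_{il}\in K$. Choose a homogeneous common denominator $e\in k\langle y_1,\dots,y_d\rangle$ for the elements $c_{il}$ and $[z_i,z_j]$. The sequence $y_1,\dots,y_d,e^{-1},z_1,\dots,z_m$ satisfies (1.1), and $B$ is a localization of the algebra $R$ which it generates. By Lemma 2.2, every nonzero ideal of $R$ contains a unit of $B$. So $R$ and $\mathrm{Mat}_r(R)$ are prime.

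It remains to show that $\mathrm{Mat}_r(k)$ is $\Gamma$-solvable when $\Gamma$ contains some $q\ne1$. Using tensor products, we may assume that $r$ is prime. Let $\ell\le\infty$ be the order of $q$. On a basis $e_1,\dots,e_r$, with $e_0=e_{r+1}=0$, put
$$x_1e_i=q^ie_i,\qquad x_2e_i=e_{i+1},\qquad x_3e_i=a_{i-1}e_{i-1}.$$
Here $a_0=a_r=0$. For $0<i<r$ take $a_i=1$ if $r\le\ell$, and $a_i=i\lfloor r/\ell\rfloor-r\lfloor i/\ell\rfloor$ if $r>\ell$. These integers are nonzero modulo $r$, so $x_2$ and $x_3$ generate $\mathrm{Mat}_r(k)$. Both $\Gamma$-commute with $x_1$. Finally, $[x_3,x_2]e_i=(a_i-a_{i-1})e_i$, and $a_i-a_{i-1}$ depends only on $q^i$. Hence $[x_3,x_2]\in k[x_1]$. $\Box$

**Corollary 4.1.** *For a prime $\Gamma$-solvable algebra $R$ the following are equivalent:*

i) *$\mathrm{Fract}(R)$ contains no elements with $\xi\eta-\eta\xi=1$;*

ii) *$m=0$ in the Main Theorem;*

iii) *$\mathrm{Fract}(R)\cong\mathrm{Mat}_r(\mathrm{Fract}\,T)$ for a nondegenerate $\Gamma$-torus $T$.*

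*If $\Gamma$ is torsion-free, $\mathrm{Fract}(T)$ is a skew field of twisted rational functions over $K$.*

**Proof.** If $m>0$, then $[z_1u_1^{-1},u_1]=1$. So i) implies ii), and clearly ii) implies iii).

Assume iii). We use series as in [AD]. Let $T_1\subset T$ be the subalgebra corresponding to a torsion-free subgroup of finite index in $G$. Left multiplication on $T$ embeds $\mathrm{Fract}(T)$ in a matrix ring over $\mathrm{Fract}(T_1)$. Hence $\mathrm{Fract}(R)$ embeds in a matrix ring over the skew field of Malcev–Neumann series of $T_1$. The constant term of the matrix trace vanishes on commutators, since $\chi(\gamma,-\gamma)=1$. It does not vanish on $1$, which gives i).

For the last assertion, $\chi$ embeds $G$ in $\mathrm{Hom}(G,\Gamma)$. $\Box$

For polynomial $R$, part 2) of the Main Theorem turns ii) into $\mathrm{Fract}(R)\cong\mathrm{Fract}(\mathrm{gr}\,R)$. We next show that purity gives $m=0$ for prime factors as well.

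**Definition 4.2.** Let $O\supset\mathbf Q$ be a commutative Noetherian domain. Let $\mathcal R$ be an $O$-algebra with generators satisfying (1.1), where $\Gamma\subset O^*$. We call $\mathcal R$ *pure* if $\mathcal R\otimes_O\mathrm{Fract}(O/\mathfrak p)$ satisfies a polynomial identity for a dense set of primes $\mathfrak p\in\mathrm{Spec}\,O$.

This class contains the pure $Q$-solvable algebras of [P1], and it is closed under factors.

Suppose that $\xi\eta-\eta\xi=1$ in a ring of fractions. Write $\xi=c_2^{-1}a=a'c_1^{-1}$ and $\eta=c_2^{-1}b=b'c_1^{-1}$. Then
$$ac_1=c_2a',\qquad bc_1=c_2b',\qquad ab'-ba'=c_2c_1. \tag{4.1}$$
Conversely, (4.1) yields such a pair $\xi,\eta$ in any ring where $c_1,c_2$ are invertible. The next lemma extends [P1, Theorem 2.3] and [P2, Proposition 2.9].

**Lemma 4.3.** *Let $\mathcal R\neq0$ be pure and torsion-free over $O$. Then (4.1) has no solution in $\mathcal R$ with $c_1,c_2$ regular.*

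**Proof.** The monomials $x^\alpha$ span $\mathcal R$. Order them lexicographically, comparing $\alpha_n$ first. By (1.1), $x^\alpha x^\beta$ is a unit multiple of $x^{\alpha+\beta}$ plus lower terms. For a one-sided ideal $J$ put
$$J_\alpha=\Big\{o\in O:\ ox^\alpha\in J+\sum_{\beta<\alpha}Ox^\beta\Big\}.$$
Then $J_\alpha\subset J_{\alpha+\beta}$. By Dickson's lemma, some $o\ne0$ lies in every nonzero $J_\alpha$. The module $\mathcal R/J$ has a well-ordered filtration with quotients $O/J_\alpha$, so it becomes free after inverting $o$.

Suppose that (4.1) has such a solution, and put $c=c_1c_2$. Choose one $o$ which serves for $J=0$, $c\mathcal R$ and $\mathcal Rc$. Choose a prime $\mathfrak p\not\ni o$ as in Definition 4.2. By freeness, the Noetherian algebra $\mathcal R\otimes_O\mathrm{Fract}(O/\mathfrak p)$ is nonzero, and $c$ is regular in it. So $c$ is regular modulo a minimal prime of this algebra [MR, 4.1.3]. By Posner's theorem, $c_1$ and $c_2$ become invertible in a finite-dimensional central simple algebra of characteristic zero. There the trace excludes $\xi\eta-\eta\xi=1$. $\Box$

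**Corollary 4.4.** *Let $\mathcal R$ be pure, and let $P$ be any prime ideal with $P\cap O=0$. Then $\mathrm{Fract}(\mathcal R/P)\cong\mathrm{Mat}_r(\mathrm{Fract}\,T)$ for a nondegenerate $\Gamma$-torus $T$ over $\mathrm{Fract}(O)$.*

**Proof.** Apply Lemma 4.3 to $\mathcal R/P$, and Corollary 4.1 to $(\mathcal R/P)\otimes_O\mathrm{Fract}(O)$. $\Box$

The Main Theorem of [P1] is the case where $\mathcal R$ is $Q$-solvable and $P=0$. For transcendental parameters it is enough to test the zero ideal.

**Corollary 4.5.** *Let $\Gamma$ be generated by a root of unity and finitely many elements algebraically independent over $\mathbf Q$. If a polynomial $\Gamma$-solvable algebra $R$ satisfies the conditions of Corollary 4.1, then so does every prime factor of $R$.*

**Proof.** Since $m=0$, case (A) occurs at each step in the proof of part 2) of the Main Theorem. So $x_j=y_j+e_j^{-1}f_j$, where $e_j\neq0$ and $f_j$ are twisted polynomials in $y_1,\dots,y_{j-1}$. We may take $e_j$ homogeneous, so that it $\Gamma$-commutes with all the $y_i$.

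Suppose that (4.1) has a solution in $R/P$ with $c_1,c_2$ regular. Choose a finitely generated $\mathbf Q$-algebra $O\subset k$ containing $\Gamma$ and the coefficients of the relations (1.1), of the $e_j$ and $f_j$, and of a lift of this solution. Enlarge $O$ so that the nonzero coefficients of the $e_j$ are units. Put $\mathcal R=\bigoplus Ox^\alpha$.

For each $\mathfrak p$, the formulas for the $x_j$ map $\mathcal R\otimes_O\mathrm{Fract}(O/\mathfrak p)$ to a skew field of twisted rational functions. The map is injective because the formulas are triangular. If the $q_{ji}$ are roots of unity modulo $\mathfrak p$, this skew field is finite over its center.

Such primes are dense. Indeed, $\Gamma$ generates a Laurent polynomial subring of $O$ over a cyclotomic field. By Chevalley's theorem, the image of a nonempty open subset of $\mathrm{Spec}\,O$ contains a nonempty open subset of the spectrum of this subring. It therefore contains a point whose coordinates are roots of unity.

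So $\mathcal R$ is pure, and its image in $R/P$ contradicts Lemma 4.3. $\Box$

We do not know whether Corollary 4.5 holds for every $\Gamma$. The Main Theorem and Corollary 4.1 have no such restriction.

## 5. EXAMPLES

**Example 1. Quantum parabolic subalgebras.** Let $q$ be an indeterminate, and let $\Pi$ be a set of pairwise orthogonal simple roots of a semisimple Lie algebra $\mathfrak g$. Let $R\subset U_q(\mathfrak g)$ be generated over $k(q)$ by $U_q(\mathfrak b^+)$ and the $F_i$, $i\in\Pi$. List first the $K_i^{\pm1}$, then the root vectors $E_\beta$ in a convex order, and then the $F_i$.

The Levendorskii–Soibelman relations, the inclusions $[F_i,E_\beta]\in U_q(\mathfrak b^+)$ and the relations $F_iF_j=F_jF_i$ give (1.1). At all but finitely many roots of unity of prime order $\ell$, the $\ell$-th powers of the generators are central [DCK]. So $R$ comes from a pure algebra. By Corollary 4.4, the ring of fractions of each prime factor of $R$ is a matrix ring over a skew field of twisted rational functions.

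For $\Pi\ne\emptyset$ the algebra $R$ maps onto $\mathrm{Mat}_r(k(q))$ for every $r$. It lies outside the scope of [P2] and [Ca], where the prime factors are domains.

**Example 2. Skew extensions of the quantum plane.** For polynomials $f,g$ and $q$ not a root of unity, consider the algebra with relations
$$xy=qyx,\qquad zx=qxz+g(y),\qquad zy=q^{-1}yz+f(x).$$
Its skew derivation is in general neither $q$-skew nor locally nilpotent, but it becomes inner after inverting $xy$ [Jo, §3]. Hence $m=0$. For transcendental $q$, Corollary 4.5 gives the conclusion of Example 1 for all its prime factors.

**Example 3. Mixed algebras.** In Richard's algebras $S^\Lambda_{n,m}$ [R], the generators $y_1,\dots,y_n$ $\Gamma$-commute and $x_iy_i-y_ix_i=1$ for $i\le m$. The standard localization has $u_i=y_i$, $z_i=y_ix_i$ and $[z_i,z_j]=0$.

Matrices and differential operators can also occur together. For $c\in k$, the rational Cherednik algebra
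$$s^2=1,\qquad sx=-xs,\qquad sy=-ys,\qquad yx-xy=1-cs$$
is $\{\pm1\}$-solvable. After inverting $x$, the element $\partial=y-\frac c2x^{-1}s$ satisfies $[\partial,x]=1$. The elements $s,x^{\pm1}$ generate $\mathrm{Mat}_2(k[u^{\pm1}])$, where $u=x^2$, $e_{11}=(1+s)/2$ and $e_{21}=xe_{11}$. The element $z=\frac12x\partial+\frac14s$ commutes with the matrix units, and $[z,u]=u$. We obtain the localization $\mathrm{Mat}_2\big(k(u)[z;u\frac d{du}]\big)$, with $r=2$ and $m=1$.
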